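\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\wh}{\widehat}
\title[The Prellberg--Stanton positivity conjecture]{A short proof of the Prellberg--Stanton positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A17; Secondary 05A30, 15A75}
\keywords{Gaussian polynomial, integer partition, exterior power, cyclic shift}
\begin{document}
\begin{abstract}
Prellberg and Stanton conjectured that $\frac{1-q}{(q^n;q)_m}\qb nm$, for
$0<m<n$, has no negative coefficient unless $n$ is even and
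$m\in\{2,n-2\}$. This was recently proved by Ai, Mu and Zhu and, in a
polynomial form, by Prellberg. We give a short, self-contained proof of the
polynomial form, and of a slight strengthening, by comparing kernels and
cokernels of the cyclic shift on an exterior power. No M\"obius inversion,
invariant theory or unimodality theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this note is to derive Prellberg's polynomial
form~\cite[Theorem~1]{P} of a conjecture of Prellberg and
Stanton~\cite{PS} from elementary linear algebra.

As usual, $[r]_q=1+q+\cdots+q^{r-1}$ and
$(x;q)_r=(1-x)(1-xq)\cdots(1-xq^{r-1})$, while $\qb nm$ is the Gaussian
polynomial and $\N$ is the set of nonnegative integers. We call a pair
$0<m<n$ \emph{exceptional} if $n$ is even and $m\in\{2,n-2\}$.

The conjecture arose in the solution~\cite{PS} of a problem of Friedman,
Joichi and Stanton~\cite{FJS} on monotone partition functions. It asserts
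that
\[
 F_{n,m}(q)=\frac{1-q}{(q^n;q)_m}\qb nm
\]
lies in $\N[[q]]$ for every nonexceptional pair. Equivalently, the number
of partitions of $N$ that consist of at most $m$ parts of size at most
$n-m$, together with any number of parts from $\{n,\ldots,n+m-1\}$, never
decreases with $N$. Prellberg's theorem is as follows.

\begin{theorem}\label{thm}
If $0<m<n$ is not exceptional, then
\[
 R_{n,m}(q)=\frac{[m]_{q^{n+1}}}{[n]_q}\qb nm\in\N[q],
\]
and hence $F_{n,m}\in\N[[q]]$.
\end{theorem}
As in~\cite{P}, the second assertion follows from the first because
$F_{n,1}=1$ and
\[
 F_{n,m}=\frac{R_{n,m}}{(1-q^{m(n+1)})(q^{n+2};q)_{m-2}}\qquad(m\ge2).
\]

For coprime $n$ and $m$ the theorem is contained in work of
Haiman~\cite{Haiman} and Andrews~\cite{Andrews}. We know of two proofs in
general, by Ai, Mu and Zhu~\cite{AMZ} for $F_{n,m}$ and by
Prellberg~\cite{P} for $R_{n,m}$. Each removes the poles of
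$\qb nm/[n]_q$ with a M\"obius sum of Gaussian polynomials, and then bounds
that sum by constructing enough independent semi-invariants of binary
forms. The count is completed with the KOH identity in~\cite{AMZ}, and with
a case analysis on the primes dividing $\gcd(n,m)$ in~\cite{P}.

We will instead write each coefficient of $\qb nm/[n]_q$ as the dimension
of a cokernel minus the dimension of a kernel. The operator involved is
normal, so its kernel is orthogonal to its image. This forces each kernel
to be paid for by the cokernel that occurs $n+1$ coefficients earlier.
Only the middle weight needs a separate argument, and it accounts for the
exceptional pairs.

The operator itself is well known. It is induced by Kostant's cyclic
element~\cite{Kostant}, and it represents quantum multiplication by the
divisor class of the Grassmannian; see Bertram~\cite{Bertram},
Gatto~\cite{Gatto} and Postnikov~\cite{Postnikov}, and
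Rietsch~\cite{Rietsch} for its eigenvectors. The commutator in
Lemma~\ref{mean} is the $\mathfrak{sl}_2$ relation behind the proofs of
unimodality by Sylvester~\cite{Sylvester} and Proctor~\cite{Proctor}.
The reduction to the lower half of a reciprocal polynomial is used
in~\cite{Andrews} and~\cite{GK}. We borrow these ideas, but assume no
result from these papers.

Throughout, we write
\begin{equation}\label{K}
 a=n-m,\qquad M=\frac{am}2,\qquad C=n+1,\qquad
 K=\frac1{[n]_q}\qb nm=\frac1{[m]_q}\qb{n-1}{m-1}.
\end{equation}
The argument proves a little more than Theorem~\ref{thm}.

\begin{theorem}\label{general}
Let $0<m<n$, and let $r$ be a positive multiple of $\gcd(n,m)$. Then
$P=[r]_{q^C}K$ lies in $\Z[q]$. It lies in $\N[q]$ if and only if the pair
$(n,m)$ is not exceptional.
\end{theorem}
Theorem~\ref{thm} is the case $r=m$. Section~\ref{comparison} compares the
kernels with the cokernels, and Section~\ref{positivity} deduces
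Theorem~\ref{general}.

\section{A dimension comparison}\label{comparison}
Let $e_0,\ldots,e_{n-1}$ be an orthonormal basis of $\CC^n$, and let
$V=\bigwedge^m\CC^n$. The vectors
$e_I=e_{i_1}\wedge\cdots\wedge e_{i_m}$, for
$I=\{i_1<\cdots<i_m\}$, form an orthonormal basis of $V$. Give $e_I$ the
weight $\sum_{i\in I}i-\binom m2$, and let $V_s$ be the span of the basis
vectors of weight $s\in\Z$. Then $\sum_s(\dim V_s)q^s=\qb nm$.

A linear map $A$ of $\CC^n$ acts on $V$ by
\[
 \wh A(u_1\wedge\cdots\wedge u_m)
 =\sum_{k=1}^m u_1\wedge\cdots\wedge Au_k\wedge\cdots\wedge u_m.
\]
The assignment $A\mapsto\wh A$ is linear and preserves commutators and
adjoints. Let $T$ be the cyclic shift $Te_i=e_{i+1}$, with indices modulo
$n$, and put $\sigma=\wh T$. Since $T$ commutes with $T^*=T^{-1}$, the
operator $\sigma$ commutes with $\sigma^*$, and so
$\|\sigma v\|=\|\sigma^*v\|$ for all $v$. Therefore
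\begin{equation}\label{normal}
 \ker\sigma=\ker\sigma^*=(\sigma V)^\perp.
\end{equation}

We have $\sigma V_s\subseteq V_{s+1}\oplus V_{s+1-n}$. Thus the spaces
\[
 U_j=V_j\oplus V_{j-n}\oplus V_{j-2n}\oplus\cdots\qquad(j\in\Z)
\]
satisfy $\sigma U_{j-1}\subseteq U_j$. Put
\[
 c_j=\dim(U_j/\sigma U_{j-1}),\qquad z_j=\dim(U_j\cap\ker\sigma).
\]
Since $\sum_j(\dim U_j)q^j=\qb nm/(1-q^n)=K/(1-q)$, rank--nullity gives
\begin{equation}\label{index}
 [q^j]K=\dim U_j-\dim U_{j-1}=c_j-z_{j-1}\qquad(j\in\Z).
\end{equation}

The first lemma says that every nonzero vector in the kernel has mean
weight $M$.

\begin{lemma}\label{mean}
If $v=\sum_sv_s$, with $v_s\in V_s$, and $\sigma v=0$, then
\[
 \sum_s(s-M)\|v_s\|^2=0.
\]
In particular, $z_j=0$ for $j<M$.
\end{lemma}
\begin{proof}
Define $Xe_i=i(n-i)e_{i-1}$ for $0\le i<n$, so that $Xe_0=0$. For all
these $i$, including $i=n-1$,
\[
 (TX-XT)e_i=\bigl(i(n-i)-(i+1)(n-i-1)\bigr)e_i=(2i+1-n)e_i.
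\]
Hence $\sigma\wh X-\wh X\sigma$ acts on $V_s$ as the scalar
$2s+2\binom m2+m(1-n)=2(s-M)$. By~\eqref{normal},
\[
 2\sum_s(s-M)\|v_s\|^2
 =\langle\wh Xv,\sigma^*v\rangle-\langle\wh X\sigma v,v\rangle=0.
\]
If $v\in U_j$ with $j<M$, only weights $s<M$ occur, so $v=0$.
\end{proof}

\begin{lemma}\label{key}
Suppose that $m$ is odd, or that $m$ and $a$ are both even and at least
four. Then
\[
 z_j\le c_{j-n}\qquad\text{for all }j\in\Z.
\]
\end{lemma}
\begin{proof}
We treat $j\ne M$ first. For $j=M$ we bound the two sides separately.

\smallskip\noindent\emph{1. Away from the middle weight.}
Let $j\ne M$. Write $v\in U_j\cap\ker\sigma$ as $v_j+v'$, with
$v_j\in V_j$ and $v'\in U_{j-n}$, and send $v$ to the class of $v'$ in
$U_{j-n}/\sigma U_{j-n-1}$. If this class vanishes, then
$v'\in\sigma V$, and~\eqref{normal} gives
$0=\langle v,v'\rangle=\|v'\|^2$. Thus $v=v_j$, and $v=0$ by
Lemma~\ref{mean}. The map is injective, so $z_j\le c_{j-n}$.

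\smallskip\noindent\emph{2. The middle kernel.}
From now on $M$ is an integer. We show that $z_M=0$ for odd $m$, and that
$z_M\le1$ for even $m$. Let $L$ be the truncated shift, with
$Le_i=e_{i+1}$ for $i<n-1$ and $Le_{n-1}=0$. A vector
$v\in U_M\cap\ker\sigma$ lies in $V_M$ by Lemma~\ref{mean}. The component
of $\sigma v$ of weight $M+1$ is then $\wh Lv$, and the component of
$\sigma^*v$ of weight $M-1$ is $\wh L^*v$. So, by~\eqref{normal}, $v$
belongs to
\[
 Z_{n,m}=\ker\wh L\cap\ker\wh L^*\subseteq{\textstyle\bigwedge^m}\CC^n.
\]
As $\dim Z_{n,0}=1$, it is enough to prove that $Z_{n,1}=0$ for $n>1$, and
that $Z_{n,m}$ embeds in $Z_{n-2,m-2}$ whenever $2\le m<n$.

Let $v\in Z_{n,m}$, where $1\le m<n$. Then $v$ is also killed by the
operator induced by $L^*L-LL^*=\operatorname{diag}(1,0,\ldots,0,-1)$.
Hence each $e_I$ occurring in $v$ contains both or neither of $e_0$ and
$e_{n-1}$, and
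\[
 v=u+e_0\wedge w\wedge e_{n-1},
\]
where $u$ and $w$ involve only $e_1,\ldots,e_{n-2}$, and $w=0$ if $m=1$.
Suppose that $w=0$ but $v\ne0$, and let $i\le n-2$ be the largest index
occurring in $v$. The terms of $\wh Lv$ that contain $e_{i+1}$ are the
terms of $v$ that contain $e_i$, with $e_i$ replaced by $e_{i+1}$. They
cannot cancel, which contradicts $\wh Lv=0$. So $v\mapsto w$ is injective,
and in particular $Z_{n,1}=0$.

For $m\ge2$, let $L_0$ be the truncated shift on $e_1,\ldots,e_{n-2}$. The
parts of $\wh Lv$ and $\wh L^*v$ that contain both $e_0$ and $e_{n-1}$ are
\[
 e_0\wedge\wh L_0w\wedge e_{n-1}\qquad\text{and}\qquad
 e_0\wedge\wh L_0^*w\wedge e_{n-1}.
\]
Both vanish, so $w\in Z_{n-2,m-2}$ after relabelling. This is the required
embedding.

\smallskip\noindent\emph{3. A nonzero cokernel.}
It remains to show that $c_{M-n}\ge1$ when $m$ and $a$ are even and at
least four. In this case $n$ is even, and
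\[
 M-n=2t,\qquad\text{where }t=(m/2-1)(a/2-1)-1\in\N.
\]
Let $\zeta$ be a primitive $n$th root of unity, and let
$\xi_1,\ldots,\xi_m$ be the distinct $n$th roots of unity
$\pm1,\pm\zeta,\ldots,\pm\zeta^{m/2-1}$. Their power sums
$p_h=\sum_k\xi_k^h$ satisfy
\[
 p_1=0,\qquad p_2=2\,\frac{1-\zeta^m}{1-\zeta^2}\ne0.
\]
Define a linear form on $V$ by
$\phi(e_{i_1}\wedge\cdots\wedge e_{i_m})=\det(\xi_k^{i_l})_{k,l}$.
Expanding the determinant gives $\phi\circ\wh{T^h}=p_h\phi$. In
particular, $\phi$ vanishes on $\sigma V$. On the other hand, $\wh{T^2}$
maps each $U_j$ into $U_{j+2}$, so
\[
 y=\bigl(\wh{T^2}\bigr)^t(e_0\wedge\cdots\wedge e_{m-1})\in U_{2t},
 \qquad \phi(y)=p_2^t\prod_{k<l}(\xi_l-\xi_k)\ne0.
\]
Thus $y\notin\sigma U_{2t-1}$, and $c_{M-n}\ge1\ge z_M$.
\end{proof}

\section{Positivity of the quotient}\label{positivity}
\begin{proof}[Proof of Theorem~\ref{general}]
We check that $P$ is a reciprocal polynomial, and then read off the lower
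half of its coefficients from~\eqref{index}.

\smallskip\noindent\emph{1. Polynomiality and symmetry.}
By the two expressions for $K$ in~\eqref{K}, every pole $\omega$ of $K$ is
simple and is a root of both $[n]_q$ and $[m]_q$. Hence $\omega\ne1$,
$\omega^C=\omega$ and $\omega^r=1$, so that $[r]_{\omega^C}=0$. Therefore
$P$ is a polynomial, and its coefficients are integers because
$K\in\Z[[q]]$. The polynomials $\qb nm$, $[n]_q$ and $[r]_{q^C}$ are
reciprocal, so
\[
 P(q)=q^DP(q^{-1}),\qquad D=2M-(n-1)+(r-1)C.
\]
For positivity it is thus enough to consider the coefficients of $q^j$
with $j\le D/2$.

\smallskip\noindent\emph{2. Nonexceptional pairs.}
For fixed $r$, neither $P$ nor $\gcd(n,m)$ changes when $m$ and $a$ are
interchanged. We may therefore assume that $m$ is odd, or that $m$ and $a$
are both even. In the latter case both are at least four, since the pair
is not exceptional. So Lemma~\ref{key} applies. By~\eqref{index},
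\[
 [q^j]P=\sum_{i=0}^{r-1}(c_{j-iC}-z_{j-iC-1})
 =c_j+\sum_{i=1}^{r-1}(c_{j-iC}-z_{j-iC+n})-z_{j-1-(r-1)C}.
\]
Every term of the last sum is nonnegative by Lemma~\ref{key}. If
$j\le D/2$, then
\[
 j-1-(r-1)C\le M-rC/2<M,
\]
and the final term is zero by Lemma~\ref{mean}. Hence $P\in\N[q]$.

\smallskip\noindent\emph{3. Exceptional pairs.}
Here $n$ is even and $K=(1-q^{n-1})/(1-q^2)$, so $[q^{n-1}]K=-1$. Both $P$
and $F_{n,m}=K/(q^{n+1};q)_{m-1}$ agree with $K$ modulo $q^{n+1}$, and so
have the same negative coefficient.
\end{proof}

\section{Remarks and a question}
The proof locates the exception in a single vector. For even $n\ge4$ and
$m=2$, the symplectic form $\sum_{0\le i<n/2}(-1)^ie_i\wedge e_{n-1-i}$
has weight $M=n-2$ and lies in $\ker\sigma$. The cokernel that should pay
for it has index $M-n=-2$, and is zero.

The series treated in~\cite{AMZ} is $K/(1-q^{n+1})$. For it,
\eqref{index} gives the decomposition
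\[
 \frac K{1-q^{n+1}}=\sum_jc_jq^j
 +\frac1{1-q^{n+1}}\sum_j(c_{j-n}-z_j)q^{j+1}.
\]
This has the same shape as the decompositions in~\cite{AMZ} and~\cite{P},
with the cokernel dimensions in place of the M\"obius correction. We have
not reproved the further results of~\cite{P} on that correction and on
orbit polynomials of flags.

Prellberg~\cite{P} asks for a statistic with generating function
$R_{n,m}$. Our argument counts dimensions and does not supply one. Since
$[m]_{q^C}=[g]_{q^C}[m/g]_{q^{gC}}$ for $g=\gcd(n,m)$,
Theorem~\ref{general} suggests starting with a smaller polynomial.

\begin{problem}
For nonexceptional pairs, give a combinatorial interpretation of the
coefficients of $[g]_{q^{n+1}}\qb nm/[n]_q$.
\end{problem}

\end{document}
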